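# Directed disjoint shortest paths without a decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short new proof that the directed $k$ disjoint shortest paths problem can be solved in time $n^{O(k^2)}$. The algorithm keeps a list of shortest paths, which it alternately extends by one arc and prunes. It needs no recursive decomposition, allows arbitrary positive lengths, and uses space $n^{O(k)}$. The same three lemmas also give a complete proof of the bound $n^{O(k\log k)}$, which was previously sketched.

## 1. Introduction

An instance of *$k$-DDSPP* is a digraph $D$ on a set $V$ of $n$ vertices, with positive arc lengths $\ell$ and $k\ge2$ terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. A *solution* consists of vertex-disjoint paths $P_1,\dots,P_k$, where $P_i$ is a shortest $s_i$–$t_i$ path in $D$. The task is to decide whether a solution exists.

### Previous results

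Eilam-Tzoreff [6] introduced the problem. For unweighted undirected graphs, Lochet [8] gave a polynomial algorithm for every fixed $k$, and Bentert, Nichterlein, Renken and Zschoche [3] improved it. Bérczi and Kobayashi [4] solved the directed case $k=2$. Three preprints from November 2026 settled the directed case for every fixed $k$.

- Cao, Qi and Wang [5] obtained an exponent doubly exponential in $k$, for positive lengths.
- Amiri [1] obtained time $n^{O(k^2)}$, for positive lengths.
- Lochet, Ramanujan and Saurabh [9] obtained time $n^{O(k^2)}$ for unit lengths and remarked that their method adapts to positive lengths. They also sketched an improvement to $n^{O(k\log k)}$.

To my knowledge, the proof in [9] is the simplest so far.

### What is new

The main contribution is a different and simpler proof of the following theorem, which contains the main theorem of [9].

**Theorem 1.** *$k$-DDSPP with positive lengths can be solved deterministically in time $n^{O(k^2)}$ and space $n^{O(k)}$.*

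We count arithmetic operations on lengths at unit cost. For rational lengths, and in particular for unit lengths, all numbers used have polynomial bit size.

Both [1] and [9] embed the vertices in a space of dimension about $k$ and cut that space recursively into boxes. They show that every face of every box in the recursion is crossed by few solution arcs. A dynamic program then glues partial solutions along the cuts.

Our proof has no hierarchy of cuts, no invariant on faces and no gluing of table entries. It looks at one subpath of the solution at a time. That subpath lies in a *lens*, the intersection of two balls, in which the whole solution consists of only $O(k)$ short subpaths. Once ties are broken, the lens and the ends of these subpaths determine them. Hence $n^{O(k)}$ candidate paths always suffice. Soundness is immediate, because the algorithm accepts only when it holds a solution.

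The key observation is Lemma 4. After the arcs are reweighted by the *average* of the distance potentials, every lens of radius $r$ contains only $O(kr)$ length of the solution.

Section 2 is the entire proof of Theorem 1. Section 3 reuses its lemmas to prove the bound sketched in [9], by a different argument.

**Theorem 2.** *$k$-DDSPP with positive lengths can be solved deterministically in time $n^{O(k\log k)}$.*

We do not optimize constants. The constant in the exponent of Theorem 1 is larger than the one in [1].

### Credit for the tools

Distances from the sources and an averaging argument to find a sparse boundary are used in all of [1, 5, 9]. Reweighting by a potential is the device in Johnson's algorithm [7]. A close relative of our function $g_i$ appears in [5] as a secondary sorting key. Random radii are standard in metric partitioning [2] and also appear in [5]. Pruning a list of paths is in the spirit of Monien's representative families [10], and breaking ties by powers of two is folklore. The proofs below rely on no external results.

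## 2. Proof of Theorem 1

A *geodesic* is a path, possibly a single vertex, that is a shortest path in $D$ from its first to its last vertex. A *linkage* is a set of vertex-disjoint geodesics. Its *pattern* is the set of pairs (first vertex, last vertex) of its paths.

We may assume that there are no loops or parallel arcs, that different pairs share no terminal (so $k\le n$), and that each $t_i$ is reachable from $s_i$. Add every missing arc, with a length larger than the total length of the original arcs. This makes all distances finite and does not change the solutions.

### Breaking ties

Number the arcs and give the $j$th arc the *cost* $2^j$. Distinct linkages with the same pattern have distinct arc sets, and hence distinct total costs.

Our algorithms accept only after finding a solution. To prove correctness we may therefore assume that a solution exists, and we fix the cheapest one, $P_1,\dots,P_k$. Its vertices are the *solution vertices*. A *segment* is a subpath of some $P_i$.

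**Lemma 3.** *Let $X\subseteq V$, and let $\mathcal M$ be a set of segments whose vertex sets partition the solution vertices in $X$. Then $\mathcal M$ is the cheapest linkage inside $X$ with its pattern.*

*Proof.* Suppose $\mathcal M'$ is a cheaper one. In the solution, replace each member of $\mathcal M$ by the member of $\mathcal M'$ with the same ends. Lengths do not change. The new subpaths are disjoint and lie inside $X$, while all unreplaced vertices lie outside $X$. So we obtain a cheaper solution, a contradiction. ∎

### Reweighting

Let $h_0=0$, and for $1\le i\le k$ let $h_i(v)$ be the $\ell$-distance from $s_i$ to $v$. Every arc $uv$ satisfies $h_i(v)-h_i(u)\le\ell(uv)$. This inequality is strict for $i=0$, and it is an equality when $uv$ lies on $P_i$. Define

$$
p=\frac{h_0+\dots+h_k}{k+1},\qquad w(uv)=\ell(uv)-p(v)+p(u),\qquad g_i=h_i-p .
$$

Averaging the $k+1$ inequalities gives $w(uv)>0$. Passing from $\ell$ to $w$ changes the length of every $x$–$y$ path by the same amount, so the geodesics stay the same. **From now on, length means $w$-length, and $d$ denotes $w$-distance.** By construction,

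$$
g_0+\dots+g_k=0, \tag{1}
$$

$$
g_i(v)-g_i(u)\le w(uv)\ \text{ for every arc } uv,\ \text{ with equality on } P_i. \tag{2}
$$

### Lenses

For $x,y\in V$ and $r\ge0$, define the *lens* of radius $r$ by

$$
X(x,y,r)=\{v\in V:\ d(x,v)\le r\ \text{ and }\ d(v,y)\le r\}.
$$

For fixed $x$ and $y$ these sets are nested, so there are at most $n^3$ nonempty lenses.

**Lemma 4.** *Let $\lambda>0$. The solution vertices in a lens of radius $r$ can be covered by at most $k+4kr/\lambda$ disjoint segments, each of length at most $\lambda$.*

*Proof.* We may assume that the lens $X(x,y,r)$ is nonempty. By (2), each of its vertices $v$ satisfies

$$
g_i(v)\in J_i:=[\,g_i(y)-r,\ g_i(x)+r\,]\qquad(0\le i\le k).
$$

So these intervals are nonempty, and by (1) their lengths $|J_i|$ sum to $2(k+1)r\le4kr$.

For $1\le i\le k$, partition $J_i$ into at most $1+|J_i|/\lambda$ intervals of length at most $\lambda$. By (2), $g_i$ measures length along $P_i$. So the vertices of $P_i$ whose $g_i$-value lies in one such interval, if there are any, form a segment of length at most $\lambda$. These segments give the cover. ∎

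The *pieces* of a path in a set $X$ are its maximal subpaths inside $X$.

**Lemma 5.** *If $r$ is chosen uniformly from an interval of radii of length $\varepsilon>0$, then the expected number of pieces of a path $Q$ in $X(x,y,r)$ is at most $1+2w(Q)/\varepsilon$.*

*Proof.* Between two consecutive pieces, $Q$ visits a vertex $z$ with $d(x,z)>r$ or $d(z,y)>r$. So on the way to $z$ or on the way back, respectively, it uses an arc $uv$ with

$$
d(x,u)\le r<d(x,v)\qquad\text{or}\qquad d(v,y)\le r<d(u,y).
$$

By the triangle inequality, each of these events has probability at most $w(uv)/\varepsilon$. Sum over the arcs of $Q$. ∎

### The algorithm

Let $K=27k+2$.

> Start with the list $\mathcal L$ of all one-vertex paths. Repeat the following two steps $n^2$ times.
>
> **Extend.** Add to $\mathcal L$ every geodesic obtained by appending one arc to a current member.
>
> **Prune.** For each lens $X$ and each pattern $R$ with at most $K$ pairs, find the cheapest linkage $\mathcal M\subseteq\mathcal L$ inside $X$ with pattern $R$, if there is one, and mark its paths. Then keep only the paths marked in this step.
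>
> Finally, accept if some $k$ members of $\mathcal L$ form a solution.

**Time and space.** There are $n^{O(k)}$ pairs $(X,R)$, so pruning leaves $n^{O(k)}$ paths. Extending multiplies their number by at most $n+1$. Pruning and the final test are done by trying all sets of at most $K$ members of $\mathcal L$. This takes time $n^{O(k^2)}$ and space $n^{O(k)}$.

**Correctness.** Choose numbers $0=\lambda_0<\lambda_1<\dots<\lambda_{n^2}$ that include all the distances $d(u,v)$. We show by induction that

> after round $t$, the list contains every segment of length at most $\lambda_t$.

For $t=n^2$ this puts $P_1,\dots,P_k$ in the list, so the algorithm accepts.

The claim holds for $t=0$ because $w>0$. Let $t\ge1$, put $\lambda=\lambda_t$, and call a segment *short* if its length is at most $\lambda$. Deleting the last arc of a short segment, if it has one, leaves a segment of length at most $\lambda_{t-1}$. So after Extend, the list contains all short segments. It remains to show that Prune keeps each short segment $S$.

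Let $S$ run from $x$ to $y$. By Lemma 4, at most $9k$ disjoint short segments cover the solution vertices in $X(x,y,2\lambda)$. By Lemma 5, for some $r\in[\lambda,2\lambda]$ they have at most $27k$ pieces in total in $X=X(x,y,r)$. These pieces partition the solution vertices in $X$, and $S$ lies inside $X$ because $r\ge\lambda$.

Remove the vertices of $S$ from the pieces, which splits at most one piece in two, and add $S$ itself. We get a partition $\mathcal M$ of the solution vertices in $X$ into at most $K$ short segments, one of which is $S$. All of them are in $\mathcal L$. By Lemma 3, Prune selects $\mathcal M$ for the lens $X$ and the pattern of $\mathcal M$. So it keeps $S$, and Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

The exponent above is quadratic because Prune combines $O(k)$ stored objects at once. We now store linkages and combine only four at a time.

Keep the setup of Section 2, and identify a linkage with the union of its paths. Let $H=P_1\cup\dots\cup P_k$. Write $H[X]$ for the subgraph of $H$ induced by its vertices in $X$; this is a linkage. Put

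$$
q=\lceil\log_2(13k)\rceil,\qquad K'=21k(2q+1)=O(k\log k).
$$

A *region* is a vertex set of the form

$$
X(A,B,r)=\bigcup_{x\in A,\ y\in B}X(x,y,r)=\{v:\ d(A,v)\le r\ \text{ and }\ d(v,B)\le r\},
$$

where $A,B\subseteq V$ are nonempty and have size at most $2^q$. The number of regions is $N=n^{O(k)}$. Lemma 5 holds for regions with the same proof, since $d(A,v)\le d(A,u)+w(uv)$ and $d(u,B)\le w(uv)+d(v,B)$ for every arc $uv$.

### The algorithm

Keep a table with one cell for each region $X$ and each pattern $R$ with at most $K'$ pairs. The cell is either empty or holds a linkage inside $X$ with pattern $R$. Initially, store each one-vertex path $v$ under the region $\{v\}=X(v,v,0)$. Then perform the following round $N+1$ times.

> For every four linkages stored at the start of the round (repetitions allowed), every set $F$ of at most $4K'$ arcs, and every region $X$, form the union of the four linkages and $F$, and delete its vertices outside $X$. If the result is a linkage with at most $K'$ paths, offer it to the cell for $X$ and its pattern. Each cell keeps the cheapest linkage it has ever received.

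Accept if some cell holds a solution. The total time is $n^{O(K')}=n^{O(k\log k)}$.

### Correctness

Call a region $X$ *solved* if one of its cells holds $H[X]$. By Lemma 3, a solved region stays solved. So in one of the $N+1$ rounds no new region becomes solved. Consider the table at the start of such a round. Call a vertex set *known* if all its solution vertices lie in a single solved region.

**Claim.** *If a region $X$ is contained in the union of four known sets, and $H[X]$ has at most $K'$ paths, then $X$ is solved.*

To see this, let $Y_1,\dots,Y_4$ be solved regions covering the solution vertices in $X$. Let $F$ be the set of arcs of $H$ that leave some $Y_j$. The tail of such an arc is the last vertex of a path of $H[Y_j]$, so $|F|\le4K'$. The union of $H[Y_1],\dots,H[Y_4]$ and $F$ is a subgraph of $H$ that contains $H[X]$. Hence this round offers $H[X]$, and by Lemma 3 the cell keeps it. No new region becomes solved in this round, so $X$ was already solved. This proves the claim.

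We now show that every lens is known. This suffices: $V$ is a lens of every sufficiently large radius, and if $V$ is known then some cell holds $H$.

A lens of radius less than the smallest arc length has at most one vertex, so it is known by the initialization. It is therefore enough to prove, for every $\lambda>0$, that

> if all lenses of radius $2\lambda$ are known, then so is every lens $Z=X(x,y,3\lambda)$.

We may assume that $Z$ contains a solution vertex. By Lemma 4, at most $13k\le2^q$ segments of length at most $\lambda$ cover the solution vertices in $Z$. Discard those that miss $Z$, and trim the others so that their ends lie in $Z$. Let $A_0$ be the set of their first vertices and $B_0$ the set of their last vertices. Every solution vertex in $Z$ lies in $X(A_0,B_0,\lambda)$, so it suffices to show that this region is known.

Put $r_j=2\lambda-j\lambda/q$. We show by induction on $j=0,\dots,q$ that $X(A,B,r_j)$ is known for all nonempty $A\subseteq A_0$ and $B\subseteq B_0$ of size at most $2^j$. The case $j=0$ is the hypothesis, and the case $j=q$ gives what we need.

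Let $j\ge1$. Since $A,B\subseteq Z$, every region $X(A,B,r)$ with $r\le2\lambda$ lies inside $X(x,y,5\lambda)$. By Lemma 4, at most $21k$ segments of length at most $\lambda$ cover the solution vertices in this lens. Apply Lemma 5 to these segments with $\varepsilon=\lambda/q$. It gives a radius $r\in[r_j,r_{j-1}]$ for which $H[X(A,B,r)]$ has at most $21k(1+2q)=K'$ paths.

Write $A=A_1\cup A_2$ and $B=B_1\cup B_2$, with nonempty, possibly overlapping parts of size at most $2^{j-1}$. Then $X(A,B,r)$ is contained in the union of the four sets $X(A_a,B_b,r_{j-1})$ with $a,b\in\{1,2\}$, which are known by induction. By the claim, $X(A,B,r)$ is solved. Its subset $X(A,B,r_j)$ is therefore known. This completes the induction and proves Theorem 2. ∎
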